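# Heat current and rectification in an Ising thermal diode of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Ising chain whose two segments touch different heat baths rectifies heat when a magnetic field acts on one segment. This diode has been solved for two spins, while longer chains have been studied only numerically. We determine its current up to factors independent of the lengths and the temperatures. The ratio of forward to reverse current is of order $\exp[2h(1/T_c-1/T_h)]$, so the two-spin requirement that the field $h$ exceed the coupling $J$ disappears in a chain. At strong field we obtain an asymptotically exact current with an explicit error bound. We also prove that the current and the rectification factor converge exponentially fast with the size.

## 1 Introduction

Thermal diodes are the basic elements of devices that control heat flow [1,2]. A recurring question is whether rectification survives in a large system, since in oscillator chains it can weaken or reverse with size [3]. Classical Heisenberg chains [4] and segmented XXZ chains [5] have been examined numerically. Analytical results exist for quantum Ising models with a coupling between the two end spins [6] and for the XX chain, where rectification can persist at large size [7]. Two-temperature kinetic Ising chains have been solved for Glauber rates at zero field, both with alternating baths [8] and with a single junction [9]. Those solutions use closed equations for the correlations, which are lost with a field or with Metropolis rates.

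Kaushik, Kaushik and Marathe [10] introduced a diode with both of these features. They solved it for two spins and found that the reverse current is suppressed only for $h>J$. Their numerical data for longer chains suggest that the rectification factor saturates. Here we analyse their model at arbitrary length. Our general tools are standard: monotone coupling [11], Harris's correlation inequality [12] and the entropy production formula [13].

Section 2 defines the model. Section 3 states and derives the results and applies them to the rectification factor. Section 4 discusses their scope.

## 2 Model

The left segment has sites $1-N,\dots,0$ and the right segment has sites $1,\dots,M$, with $N,M\ge2$ and free ends. As in the diode of Ref. [10], the field acts on the left only:
$$\mathcal H=-J\sum_{i=1-N}^{M-1}\sigma_i\sigma_{i+1}-h\sum_{i\le0}\sigma_i,\qquad J,h>0 .$$
We set $k_B$ and the magnetic moment to one. Spin $i$ flips at rate $r_i=\min(1,e^{-\beta\Delta E_i})$, where $\beta=\beta_L$ or $\beta_R$ according to its segment. Put
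$$q=e^{-2\beta_Lh},\qquad \delta_{L,R}=e^{-2\beta_{L,R}J},\qquad \epsilon_{L,R}=\delta_{L,R}^2,\qquad \epsilon=\max(\epsilon_L,\epsilon_R).$$
The interior rates are as follows.

| Flip | Neighbours | Left | Right |
|---|---|---|---|
| $-\to+$ | at least one $+$ | $1$ | $1$ |
| $+\to-$ | opposite | $q$ | $1$ |
| $+\to-$ | both $-$ | $m=\min(1,q/\epsilon_L)\ge q$ | $1$ |
| $+\to-$ | both $+$ | $q\epsilon_L$ | $\epsilon_R$ |
| $-\to+$ | both $-$ | $\min(1,\epsilon_L/q)$ | $\epsilon_R$ |

We call the last two moves *nucleations*. We use the same word for the creation of an isolated minus spin at an end, which has rate $q\delta_L$ on the left and $\delta_R$ on the right.

Let $\mathcal L$ be the generator, so that $\langle\mathcal Lf\rangle=0$ in the steady state. The heat current from the left bath is $\dot Q_L=\sum_{i\le0}\langle r_i\Delta E_i\rangle=-\dot Q_R$. The internal energy of the left segment is stationary, so $\dot Q_L=2J\langle r_0\sigma_0\sigma_1\rangle$. Write $\eta_i=(1-\sigma_i)/2$ and $\chi=1-\eta_1$. Since $\langle r_0\sigma_0\rangle=0$,
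$$\dot Q_L=4JI,\qquad I=\langle r_0\sigma_0\chi\rangle. \tag{1}$$
By stationarity, $I$ is the net probability flux along each step of the cycle $++\,\to\,-+\,\to\,--\,\to\,+-\,\to\,++$ of the pair $(\sigma_0,\sigma_1)$.

We compare copies of the dynamics by the basic coupling [11]. Spins that agree flip together at the smaller of their two rates, and spins that disagree flip independently. Upward rates increase and downward rates decrease with the neighbouring spins, so this coupling preserves the order of configurations.

## 3 Thermal Diode

Results 1 and 2 assume
$$N\ge2+4J/h,\qquad\text{equivalently}\qquad q^{N-2}\le\delta_L^4 . \tag{2}$$
For the value $h=10J$ used in Ref. [10], this means $N\ge3$.

**Result 1.** *For each $\theta>0$ there is a constant $C_\theta$, depending on nothing else, such that whenever $h\ge\theta\min(J,T_L)$,*
$$2^{-12}Jq\,|\epsilon_L-\epsilon_R|\le|\dot Q_L|\le C_\theta\,Jq\,|\epsilon_L-\epsilon_R| . \tag{3}$$
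*The current has the sign of $T_L-T_R$. The lower bound needs neither (2) nor the condition on $h$.*

For given $J$ and $h$, the choice $\theta=h/J$ covers all pairs of temperatures.

For the second result, start the right segment in equilibrium conditioned on $\sigma_1=+$, and let it evolve with $\sigma_0$ frozen to $-$. Let $p$ be the probability that $\sigma_1=-$ at an independent exponential time $\tau$ of mean one. It depends only on $M$ and $J/T_R$.

**Result 2.** *At all temperatures,*
$$\left|\dot Q_L-\frac{4Jp}{1+\delta_R}\,q\,(\epsilon_L-\epsilon_R)\right|\le\frac{108\,Jq^2}{1-q}. \tag{4}$$
*With $F_k$ the Fibonacci numbers $(F_1=F_2=1)$,*
$$\frac13\le p\le\frac12,\qquad \left|p-\frac{F_{2M-1}}{F_{2M+1}}\right|\le4\delta_R . \tag{5}$$

**Result 3.** *For any fixed positive $J,h,T_L,T_R$, the current converges as $N,M\to\infty$, with an error exponentially small in $\min(N,M)$.*

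### Entropy production and the lower bound

Let $A=\ln(\epsilon_L/\epsilon_R)$ and $\psi(a,b)=(a-b)\ln(a/b)\ge0$. If $A=0$, detailed balance gives $I=0$, so suppose $A\neq0$.

The entropy production is $(\beta_R-\beta_L)\dot Q_L=AI$. It equals the sum of $\psi(a,b)$ over all pairs of opposite one-way fluxes $a,b$ [13], which fixes the sign of $I$. Since $\psi$ is convex and homogeneous, grouping transitions together can only lower this sum.

Define $W_y=\eta_y(1-\eta_{y+1})$ and $w=\langle W_0\rangle$. Consider the step that leaves $-+$ in the direction of the net circulation. Its fluxes satisfy $a\le w$, $a-b=|I|$ and $\psi(a,b)\le AI$. Hence $b\ge e^{-|A|}a$, and
$$|I|\le(1-e^{-|A|})\,w=|\epsilon_L-\epsilon_R|\,w/\epsilon . \tag{6}$$

For the lower bound, let $P_0,P_1,P_2,P_3$ be the probabilities of the patterns ${+}{+}{+}{+}$, ${+}{-}{+}{+}$, ${+}{-}{-}{+}$, ${+}{+}{-}{+}$ on sites $-1,0,1,2$. The forward and backward fluxes around this cycle are
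$$(q\epsilon_LP_0,\,P_1),\quad(P_1,\,P_2),\quad(P_2,\,qP_3),\quad(P_3,\,\epsilon_RP_0).$$
Their four ratios have product $e^A$.

A pattern is left at rate at most 4, so its probability is at least a quarter of any flux entering it. Going round from ${+}{+}{+}{+}$ in the direction given by the sign of $A$, every flux is therefore at least $q\epsilon P_0/64$. One of them exceeds its opposite by a factor of at least $e^{|A|/4}$. Thus
$$AI\ge\frac{q\epsilon P_0}{64}\,(1-e^{-|A|/4})\frac{|A|}{4}\ge\frac{|A|\,qP_0}{1024}\,|\epsilon_L-\epsilon_R| .$$

Comparison with $h=0$ gives $\Pr(\sigma_i=+)\ge1/2$. In the steady state of a monotone single-flip dynamics, increasing events are positively correlated [11,12]. Hence $P_0\ge1/16$, and the lower bound in (3) follows from (1).

### Estimates on the left segment

Let $\mu$ be the Gibbs measure of the left segment with $\sigma_1$ frozen to $-$. Monotone coupling gives $\langle G\rangle\le\mu(G)$ for every decreasing function $G$ of the left spins. Under $\mu$, each minus spin has weight $q$ and each wall (antiparallel bond) has weight $\delta_L$.

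Let $Z_n^\pm$ be the partition function of the $n$ leftmost spins with the next spin frozen to $\pm$. The ratio $\rho_n=Z_n^-/Z_n^+$ obeys
$$\rho_0=1,\qquad\rho_{n+1}=\frac{\delta_L+q\rho_n}{1+\delta_Lq\rho_n}.$$
Therefore $\rho_n\le1$ and $\rho_n\le\delta_L/(1-q)+q^n$. Also $Z_N^-\ge\delta_LZ^+_{N-n}$ for $n\ge1$.

Consider a pattern on sites $1-n,\dots,0$ with $k$ minus spins and $j$ walls, counting the bond to the frozen spin. Let $\ell$ be the length of the run of minus spins ending at site 0. The preceding bounds give
$$\mu(\text{pattern})\le q^k\delta_L^{\,j-1},\qquad a_n:=\mu(\ell\ge n)\le\frac{q^n}{1-q}+\frac{q^N}{\delta_L}. \tag{7}$$
Using (2),
$$a_1\le\frac{2q}{1-q},\qquad a_n\le\frac{2q^{2+3(n-2)/4}}{1-q}\quad(n\ge2),\qquad a_{N-1}\le\frac{2q\epsilon_L}{1-q}. \tag{8}$$

### The upper bound

In this part, $\lesssim$ means an inequality up to a factor depending only on $\theta$. By (6), it suffices to prove
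$$w\lesssim q\epsilon . \tag{9}$$

If $h<\theta T_L$, then $h\ge\theta J$, so $q\epsilon_L\ge e^{-2\theta-4}$ and (9) is trivial. We may thus assume $\lambda:=\sqrt q\le e^{-\theta}$. If $\delta_L>\theta/4$, then (9) follows from $w\le a_1$. We may therefore also assume $1+\delta_L\le\lambda^{-1/4}$.

We construct a function $U+\Psi$ that drifts downward when $W_0=1$ and is replenished at a mean rate $\lesssim q\epsilon$.

*The function $U$.* Write $(x,y]$ for the sites $x+1,\dots,y$. Define an auxiliary walk on intervals, with integers $x<y$ and $1\le y\le M$, by these moves:

- $x\to x-1$ at rate $\alpha_x$, equal to $1$ for $x\ge1$, to $q$ for $x=0$, and to $\lambda$ for $x<0$.
- $y\to y+1$ at rate 1 if $y<M$.
- If $y-x\ge2$, then $x\to x+1$ and $y\to y-1$ at rate 1 each. The latter rate is $\delta_R$ when $y=M$.
- If $y-x=1$, the interval dies at rate 1.

Let $u(x,y)$ be the probability of reaching $y=0$ before death, with $u(x,0)=1$. Define $U=\sum u(x,y)$, where the sum runs over the maximal minus domains $(x,y]$ with $y\ge1$. We need three properties of $u$.

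First, $u$ is nonincreasing in $x$. To see this, take two intervals with the same right end. Move the right ends together, and the left ends independently until they meet. If the smaller interval is a singleton, let a retreat of the right end kill it. The larger interval then reaches $y=0$ whenever the smaller does.

Second,
$$u(x,y)\le u(x,z)+u(z,y)\qquad(x<z<y,\ z\ge1). \tag{10}$$
Run the three intervals with their common endpoints moving together. If a part is a singleton, couple its death to the inward move of the corresponding end of $(x,y]$. For the singleton $\{M\}$, attach the remaining death rate $1-\delta_R$ to the move $z\to M$ of the other part. A move of $z$ that would empty one part is made in the other part only.

Stop when $z=0$ or when one part equals the whole. This happens in finite time, and (10) is evident at that time. Each of the three terms is a bounded martingale, so (10) holds initially.

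Third, the walk is reversible with weights $\omega(x,y)=\omega_x$ for $y<M$ and $\omega(x,M)=\omega_x/\delta_R$. Here $\omega_x=1$ for $x\ge0$ and $\omega_{-k}=q\lambda^{k-1}$ for $k\ge1$. Let $\mathcal A$ be its generator, and take $H=y-x+2$, with $H=0$ after death. Direct calculation gives
$$-\mathcal AH\ge\mathbf 1(y-x=1)+(1-\lambda)\mathbf 1(x\le0).$$
In the sum $\sum\omega\,(H\mathcal Au-u\mathcal AH)$, reversibility cancels all terms except those from jumps to $y=0$. These contribute at most $\sum_{k\ge1}\omega_{-k}(k+3)\lesssim q$. Since $\mathcal Au=0$,
$$\sum_{z=1}^M\omega(z-1,z)\,u(z-1,z)+\sum_{k\ge0}\omega_{-k}\sum_{y=1}^Mu(-k,y)\lesssim q . \tag{11}$$

*The function $\Psi$.* Let a finite set $S\subset\{i\le0\}$ of plus spins evolve in a minus background, with site 1 frozen to $-$ and without nucleations. A site $i\le 0$ adjacent to $S$ joins at rate 1. A site of $S$ leaves at rate $m$, $q$ or $0$ when it has 0, 1 or 2 neighbours in $S$.

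The extinction probability $g(S)$ is harmonic for this process and decreasing in $S$, and $g(\emptyset)=1$. With $S_y$ the set of plus sites in $(y,0]$, define
$$\Psi=\sum_{y=1-N}^0W_y\,g(S_y).$$

To bound $g$, let $B$ count the adjacent pairs in $S$, and let $d=-\max S$. While $B\geq 1$, the contributions to the drift of $\lambda^B$, divided by $\lambda^B$, are as follows.

- The left end of $S$ gives at most $(\lambda-1)+q(\lambda^{-1}-1)=-(1-\lambda)^2$.
- A gap of length at least two gives two such terms.
- A gap of length one gives at most $(\lambda^2-1)+2q(\lambda^{-1}-1)=-(1-\lambda)^2$.
- The right end gives a negative term if $d\ge1$, and at most $\lambda(1-\lambda)$ if $d=0$.

Moves at the right end never decrease $B+d$, so $\lambda^{B+d}$ has drift at most $-(1-\lambda)^2\lambda^{B+d}$. Hence $\lambda^B+\lambda^{B+d}/(1-\lambda)$ is a supermartingale until $B=0$. Extinction requires passing through $B=0$, so
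$$g(S)\le\frac{2\lambda^{B(S)}}{1-\lambda}. \tag{12}$$

Choose $k=k(\theta)$ with $2\lambda^k/(1-\lambda)\le1/2$. Starting from $\{0\}$, the first $k$ moves all extend the set to the left with probability at least $3^{-k}$. Therefore $1-g(\{0\})\ge c_\theta:=3^{-k}/2$.

*Flips other than nucleations.* Each term of $U$ has zero drift under the auxiliary walk. The actual flips differ from that walk in three situations.

(a) A plus spin at $z\ge2$ flips and merges $(x,z-1]$ with $(z,y]$. The excess over the two auxiliary growth moves is $u(x,y)-u(x,z)-u(z-1,y)$. This is nonpositive by (10) and monotonicity.

(b) Site 1 flips while $\sigma_0=-$. The move $(x,1]\to(x,0]$ transfers the value $u(x,0)=1$ to the term $W_0$ of $\Psi$. A downward flip gives $U$ an excess of at most 1, but also removes that term of $\Psi$. Neither flip produces a net excess.

(c) A domain $(x,y]$ has $x\le0<y$. If $\sigma_{x-1}=+$, site $x$ flips at rate $q\le\alpha_x$, which gives no excess. If $\sigma_{x-1}=-$, the merger at $x$ gives an excess of at most $m$. If $x\le1-N$, the altered rates at the free end give an excess of at most 1.

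Now follow a term of $\Psi$ with $y\le-1$ as its wall moves. When $\sigma_1=-$, the set $S_y$ evolves as in the definition of $g$ until the wall is annihilated. When $\sigma_1=+$, the rates at site 0 are more favourable to plus, which can only lower the drift. Annihilation replaces a nonnegative value by zero. The term therefore has nonpositive drift.

In the merger in (c), the annihilated wall has $S_{x-1}=\{x\}$. Its term becomes 0 instead of $g(\emptyset)=1$, at rate $m$. This cancels the excess $m$.

Finally, when $W_0=1$, site 0 flips at rate 1 and changes that term from 1 to $g(\{0\})$ or 0. In total, flips other than nucleations contribute to $\mathcal L(U+\Psi)$ at most
$$-c_\theta W_0+\mathbf 1(\ell\ge N-1). \tag{13}$$
By (8), the last term has mean $\lesssim q\epsilon_L$.

*Nucleations on the right.* A minus spin nucleates at $z$ at rate at most $\epsilon_R\,\omega(z-1,z)$ and adds $u(z-1,z)$. By (11), the total is $\lesssim q\epsilon_R$.

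A plus spin nucleating at $z$ inside $(x,y]$ adds $u(x,z-1)+u(z,y)-u(x,y)\le u(-\ell,z-1)$. For $z=1$ this requires $\ell\ge1$. The mean contribution is thus at most
$$\epsilon_R\Big[a_1+\sum_{k\ge0}a_k\sum_{y=1}^Mu(-k,y)\Big]\lesssim q\epsilon_R ,$$
where we used (11) and the bound $a_k\lesssim\omega_{-k}$ from (8).

*Nucleations on the left.* These cannot increase $U$. Let $B_n$ count the $++$ bonds among sites $1-n,\dots,0$. A pattern on these sites with $k$ minus spins and $s$ plus runs has $\lambda^{B_n}q^k=\lambda^{n+k-s}$. Always $k\ge s-1$, and $k\ge s+1$ if the two leftmost spins are minus.

Patterns correspond one to one to sets of walls, and $\sum_{j\ge1}\binom nj\delta_L^{j-1}\le n(1+\delta_L)^{n-1}$. Treating the all-minus pattern separately, (7) and (8) give
$$\langle\lambda^{B_n}\rangle\le a_n+n\lambda^{n-1}(1+\delta_L)^{n-1}\lesssim\lambda^{(n-1)/2}, \tag{14}$$
$$\sum_{n=2}^N\langle\eta_{1-n}\eta_{2-n}\lambda^{B_n}\rangle\le\sum_{n\ge2}a_n+\sum_{n\ge3}n\lambda^{n+1}(1+\delta_L)^{n-1}\lesssim q^2 . \tag{15}$$
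There are three kinds of nucleation.

- Interior minus nucleations have rate $q\epsilon_L$. At most $n+1$ of them affect the term $y=-n$, and each lowers $B_n$ by at most 2. By (12) and (14), they contribute $\lesssim q\epsilon_L\sum_{n\ge0}(n+1)\min(1,\lambda^{(n-5)/2})\lesssim q\epsilon_L$.
- A plus nucleation at $2-n$ has rate at most $\epsilon_L/q$ and requires $\eta_{1-n}\eta_{2-n}=1$. It creates a term $\lesssim\lambda^{B_n}$ and raises no other term. By (15), the total is $\lesssim q\epsilon_L$.
- Nucleation at the left end contributes $\lesssim q\delta_L\lambda^{(N-2)/2}\le q\epsilon_L$, by (14) and (2).

Combining these bounds with (13) and $\langle\mathcal L(U+\Psi)\rangle=0$ gives (9). This proves Result 1.

### The strong-field formula

Let $\mathcal L^-$ be the generator of the right segment with $\sigma_0$ frozen to $-$. Define $\phi=(1-\mathcal L^-)^{-1}\chi$, the probability that $\sigma_1(\tau)=+$ from a given initial state.

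A disagreement between two copies advances by one site at rate at most 1, so each step precedes $\tau$ with probability at most $1/2$. Changing $\sigma_y$ therefore changes $\phi$ by at most $2^{1-y}$.

Since $r_0=1$ when $W_0=1$, the relation $\langle\mathcal L(\eta_0\phi)\rangle=0$ turns (1) into the exact identity
$$I=\langle(1-\eta_0)r_0(\chi-\phi)\rangle-\langle\eta_0(1-r_0)\phi\rangle . \tag{16}$$
The second average is at most $a_2$. The part of the first with $\sigma_{-1}=-$ is bounded in modulus by the flux into $\{\ell\ge2\}$. This equals the flux out, which is at most $2a_2$.

When $\sigma_{-1}=\sigma_0=+$, the first integrand equals $qf$, where
$$f=(\epsilon_L\chi+1-\chi)(\chi-\phi),\qquad|f|\le1 .$$
By (7), the complementary event has probability at most $a_1+q$. Thus
$$|I-q\langle f\rangle|\le3a_2+q(a_1+q)\le\frac{9q^2}{1-q}. \tag{17}$$

Let $\pi^\pm$ be the Gibbs measures of the right segment with $\sigma_0$ frozen to $\pm$. Couple the chain, in a stationary state, to a copy of the right segment with $\sigma_0$ frozen to $+$. Let $d_i$ indicate disagreement at site $i$, so that $\langle d_0\rangle\le a_1$.

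At a site $i\geq 1$, a disagreement appears at rate at most 1, and only beside another one. It disappears at rate at least 1 if the copies agree at a neighbouring site, because one of its two spins is then antiparallel to that neighbour.

Put $z_i=\max(d_i,d_{i+1})$ for $0\le i<M$, and $z_M=z_{M-1}$. Checking the four values of $(d_i,d_{i+1})$ gives
$$\mathcal Lz_i\le z_{i-1}-2z_i+z_{i+1}\qquad(1\le i<M).$$
So $\langle z_i\rangle$ is convex with last increment zero, and hence nonincreasing. Also
$$\mathcal Ld_1\le(1-d_1)(d_0+d_2)-d_1(1-d_0)=z_1+d_0-2d_1 .$$
Together with $\langle z_1\rangle\le\langle z_0\rangle\le\langle d_0+d_1\rangle$, this gives $\langle d_1\rangle\le2a_1$, and then $\langle d_i\rangle\le3a_1$ for every $i$.

Flipping $\sigma_1$ changes $f$ by at most 2, and flipping $\sigma_y$ with $y\ge2$ changes it by at most $2^{1-y}$. Therefore
$$|\langle f\rangle-\pi^+(f)|\le9a_1\le\frac{18q}{1-q}. \tag{18}$$

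Under $\pi^\pm$ the walls are independent, each with probability $\delta_R/(1+\delta_R)$. It follows that $(\epsilon_R\chi+1-\chi)\pi^+=\delta_R\pi^-$. Since $\pi^-(\chi-\phi)=-\pi^-(\mathcal L^-\phi)=0$,
$$\pi^+(f)=(\epsilon_L-\epsilon_R)\,\pi^+\big(\chi(1-\phi)\big)=\frac{(\epsilon_L-\epsilon_R)\,p}{1+\delta_R}.$$
With (17) and (18), this proves (4).

Under $\mathcal L^-$, site 1 flips down at rate 1, which gives $p\le1/2$. It flips back at rate at most 1, so $v(t)=\Pr(\sigma_1(t)=-)$ satisfies $v'\ge1-2v$ with $v(0)=0$. Integrating against $e^{-t}$ gives $p\ge1/3$.

At $\delta_R=0$, the all-plus state evolves through states with $y$ minus spins followed by plus spins. The values $\phi^0_y$ of $\phi$ in these states satisfy
$$2\phi^0_0-\phi^0_1=1,\qquad3\phi^0_y=\phi^0_{y-1}+\phi^0_{y+1}\quad(0<y<M),\qquad\phi^0_M=0 .$$
The solution is $\phi_y^0=F_{2(M-y)}/F_{2M+1}$, so $1-\phi^0_0=F_{2M-1}/F_{2M+1}$.

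Restoring $\delta_R$ changes each rate by at most $\delta_R$. By the resolvent identity, $\phi$ changes by at most $\delta_R\sum_{y\ge1}2^{1-y}=2\delta_R$. In the initial state defining $p$, we have $\Pr(\sigma_y=-)\le(y-1)\delta_R$. Replacing that state by the all-plus state costs at most $\delta_R\sum_{y\ge1}(y-1)2^{1-y}=2\delta_R$. This proves Result 2.

### Convergence with size

Take a large $n$. Run two stationary coupled copies on sites $2-n,\dots,n-1$, one with both outside neighbours frozen to $+$ and one with both frozen to $-$. Every chain with $N,M\ge n$ can be kept between them. By (1), it is enough to show that the two copies disagree on $\{-1,0,1\}$ with exponentially small probability.

Freezing the spin across the junction as well bounds each half by an equilibrium Ising chain. Such a chain is Markov along the lattice, with transition probabilities $[1+\tanh(b\pm\beta J)]/2$ for some effective field $b$. These differ by at most $t=\tanh[J\max(\beta_L,\beta_R)]<1$. The disagreement probability at site $i$ is therefore at most $C(t^{|i|}+t^{n-|i|})$, where $C$ denotes constants independent of $n$.

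Let $K$ count the disagreements in $[-L,L]$, where $L=\lfloor n/2\rfloor$, and let $r>0$ be the smallest flip rate. The count falls by one at rate at least $rK$. It rises by one at rate at most $2K$ plus the number of disagreements at $\pm(L+1)$. Balancing the fluxes between $K=j-1$ and $K=j$ gives
$$rj\Pr(K=j)\le2(j-1)\Pr(K=j-1)+Ct^L .$$
By induction, $j\Pr(K=j)\le C(3/r)^jt^L$. On the other hand, $K>2k+1$ requires a disagreement with $k<|i|\le L$, which has probability at most $Ct^k$. Hence
$$\Pr(K\ge1)\le C(3/r)^{2k+1}t^L+Ct^k .$$
Taking $k$ to be a sufficiently small multiple of $L$ proves Result 3.

### Rectification factor

Fix $T_h>T_c$, and let $\mathcal R$ be the ratio of $|\dot Q_L|$ at $(T_L,T_R)=(T_h,T_c)$ to its value with the baths exchanged. The factor used in Ref. [10] is $(\mathcal R-1)\times100\%$. Exchanging the baths leaves $|\epsilon_L-\epsilon_R|$ unchanged. Under (2) and $h\ge\theta\min(J,T_h)$, Result 1 therefore gives
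$$\left|\ln\mathcal R-2h\left(\frac1{T_c}-\frac1{T_h}\right)\right|\le\ln(2^{12}C_\theta). \tag{19}$$

Result 2 makes two limits exact, uniformly over all lengths allowed by (2). First, for any $h>0$, as $T_c\to0$ at fixed $T_h$, the reverse current is
$$\dot Q_L=-\frac{4Jp\,e^{-4J/T_h}}{1+e^{-2J/T_h}}\;e^{-2h/T_c}\,[1+o(1)],$$
while the forward current stays bounded away from zero by (3). For two spins, the reverse current vanishes only if $h>J$, and then only as $e^{-2(h-J)/T_c}$ [10]. The difference has a simple origin. In a chain, the junction spin can flip between opposite neighbours, which costs $2h$ whatever the value of $J$.

Second, let $h>2J$ and let both temperatures tend to zero at a fixed ratio. Then $q/|\epsilon_L-\epsilon_R|\to0$ for both directions of the bias, and
$$\dot Q_L=4J\,\frac{F_{2M-1}}{F_{2M+1}}\,e^{-2h/T_L}\left(e^{-4J/T_L}-e^{-4J/T_R}\right)[1+o(1)] .$$
Consequently $\mathcal R=e^{2h(1/T_c-1/T_h)}[1+o(1)]$, with prefactor exactly one. The Fibonacci ratio tends to $(3-\sqrt5)/2$ for a long right segment.

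Formula (4) is also accurate at finite temperature. For $J=1$, $h=10$, $T_L=2$, $T_R=18$, a reverse-bias setting of Ref. [10], its error bound is below $1.2\%$ of the main term for all $N\ge3$ and $M\ge2$.

## 4 Conclusion

The current of the Ising diode is of order $Je^{-2h/T_L}(e^{-4J/T_L}-e^{-4J/T_R})$ at all lengths satisfying (2). Any positive field gives unbounded rectification as the cold temperature falls.

Result 3 and the lower bound in (3) show that the rectification factor converges exponentially fast with size, which proves the saturation suggested in Ref. [10]. They also show that the current per unit time has a nonzero limit at unequal temperatures. The heat per attempted flip is $\dot Q_L/(N+M)$, so the inverse-size law reported there holds when time is counted in single attempts.

We have not obtained a closed form at all parameters, and the constants in (3) are not optimized. The upper bound is not uniform when $h$ is much smaller than both $J$ and $T_L$. That crossover, and the case of fields on both segments, remain open.

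## References

1. B. Li, L. Wang, G. Casati, Phys. Rev. Lett. **93**, 184301 (2004).
2. E. Pereira, EPL **126**, 14001 (2019).
3. B. Hu, L. Yang, Y. Zhang, Phys. Rev. Lett. **97**, 124302 (2006).
4. D. Bagchi, arXiv:1307.5421; arXiv:1411.5200.
5. V. Balachandran, G. Benenti, E. Pereira, G. Casati, D. Poletti, arXiv:1809.01917.
6. E. Pereira, arXiv:1902.11255.
7. S.H.S. Silva, G.T. Landi, R.C. Drumond, E. Pereira, Phys. Rev. E **102**, 062146 (2020).
8. Z. Rácz, R.K.P. Zia, Phys. Rev. E **49**, 139 (1994); M. Bauer, F. Cornu, arXiv:1712.02273.
9. M.O. Lavrentovich, R.K.P. Zia, arXiv:1008.5099; M.O. Lavrentovich, arXiv:1201.3906.
10. S. Kaushik, S. Kaushik, R. Marathe, *Simple analytical model of a thermal diode*, Eur. Phys. J. B (2018), doi:10.1140/epjb/e2018-90038-4, arXiv:1801.07490.
11. T.M. Liggett, *Interacting Particle Systems* (Springer, 1985), Chaps. II and III.
12. T.E. Harris, Ann. Probab. **5**, 451 (1977).
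13. J. Schnakenberg, Rev. Mod. Phys. **48**, 571 (1976).
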